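\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{The Exponential Law for Random Fourier Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Closed curves with independent random Fourier coefficients of amplitude
$e^{-n/n_0}/n$ were proposed by Rappaport, Rabin and Grosberg as a model of
worm-like polymer loops. Their simulations gave an unknotting probability
close to $\exp(-n_0/242)$. We prove the exponential law: there are constants
$0<c<C$ such that every knot type has probability between $e^{-Cn_0}$ and
$e^{-cn_0}$ for large $n_0$. The upper bound holds even for the total
probability of all knots of genus at most $cn_0/\log n_0$. The result covers
the original uniformly distributed coefficients, as well as Gaussian
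coefficients and sharp cutoffs. The upper bound comes from cutting a Seifert
surface along level curves, and the lower bound from the flat spectrum of a
dragon curve. We also show that the large scale persistence length of the
model is asymptotically $3\pi/(16n_0)$ times the contour length.
\end{abstract}
\maketitle

Since the work of Frisch, Wasserman and Delbr\"uck \cite{FWD}, long ring
polymers have been expected to be knotted, and simulations of many models
indicate that the probability of the trivial knot falls exponentially with
length. This is a theorem for lattice polygons \cite{lattice} and for random
diagrams \cite{Chapman}. Off the lattice, the published bounds known to us are
weaker. For Gaussian and equilateral polygons with $n$ edges they have the
form $\exp(-n^{\epsilon})$ \cite{Diao}. These proofs exhibit a small knot that
the rest of the curve does not thread. Without excluded volume this method
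has a natural limit, because a chain can collapse, and thread its small knots,
at less than exponential cost.

Smooth loops raise further difficulties. Rappaport, Rabin and Grosberg
\cite{RRG} modeled worm-like loops by Fourier knots \cite{Kauffman} with random
coefficients and a decay frequency $n_0$, and fitted the trivial knot
probability by $\exp(-n_0/242)$. Such a curve is analytic, so that no part of
it can be resampled while the rest is held fixed, and its coefficients are not
Gaussian. Later work on this and related ensembles has treated curvature,
torsion, crossing numbers and linking numbers \cite{RR,Rivin,West} (see
\cite{EZ} for a survey), but we know of no published bound that establishes
the observed decay. Our aim is to prove it, from above and from below, for the
ensemble that was simulated.

Write $N=n_0$ and consider
\be
\vec r(\tau)=\sum_{n\ge1}\frac{\psi(n/N)}{n}
\left(\vec a_n\cos n\tau+\vec b_n\sin n\tau\right).
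\label{eq:model}
\ee
The components of all the $\vec a_n,\vec b_n$ form a sequence $\xi$ of
independent variables, either all uniform on $[-1,1]$ or all standard Gaussian.
We denote their variance by $\sigma^2$. The cutoff
$\psi:[0,\infty)\to[0,1]$ is nonincreasing, decays exponentially, and satisfies
$1-\psi(\omega)=O(\omega)$. The ensemble of \cite{RRG} has uniform coefficients
and $\psi(\omega)=e^{-\omega}$. Its subsequent reparametrization and rescaling
do not change the knot type. For large $N$ the curve is almost surely regular
and embedded, since the first mode gives tangent vectors and chords, which
depend on at most two parameters, locally bounded densities in $\mathbb R^3$.
Let $P_K(N)$ be the probability of the knot type $K$.

\medskip\noindent\textbf{Theorem.} \emph{There are constants $0<c<C$, depending
only on $\psi$ and on the law of the coefficients, such that for all large $N$}
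\be
\Prob\left(\text{Seifert genus of }\vec r\le cN/\log N\right)\le e^{-cN},
\label{eq:genus}
\ee
\emph{and for every tame knot type $K$, including the trivial one, and all
sufficiently large $N$ (depending on $K$),}
\be
e^{-CN}\le P_K(N)\le e^{-cN}.
\label{eq:main}
\ee

We begin by choosing units in which the speed and the curvature are typically
of order one. Put $X(t)=\sqrt N\,\vec r(t/N)$. The time $t$ runs over a circle
of length $2\pi N$, and distances between times are measured on this circle.
Parseval's identity gives
\be
\|X'\|_2^2=\pi\sum_n\psi(n/N)^2\left(|\vec a_n|^2+|\vec b_n|^2\right).
\label{eq:parseval}
\ee
Thus a change $\Delta\xi$ of the coefficients changes $X'$ by at most
$\sqrt\pi\|\Delta\xi\|_2$ in $L^2$, and by $O(\sqrt N)\|\Delta\xi\|_2$ in $L^1$.
Each coefficient is a $1$-Lipschitz function of a standard Gaussian. Gaussian
concentration \cite{Ledoux} therefore gives, for a function $\Psi(\xi)$ with
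Lipschitz constant $\Lambda$ in $\ell^2$,
\be
\Prob(|\Psi-\E\Psi|>y)\le2e^{-y^2/2\Lambda^2}.
\label{eq:conc}
\ee
In particular, $\|X'\|_2\le C_0\sqrt N$ outside an event of probability
$2e^{-N}$.

These facts already determine the number of Kuhn segments. By Lindeberg's
theorem, $\E|X'(t)|\to\mu=\sigma\sqrt{8/\pi}\,\|\psi\|_2$, uniformly in $t$. By
(\ref{eq:conc}) and monotonicity, for each $\epsilon>0$ the arclength up to
time $t$ stays within $\epsilon N$ of $\mu t$, outside an event of exponentially
small probability. The series $\vec r_\infty$ obtained by putting $\psi=1$ in
(\ref{eq:model}) converges uniformly almost surely, and the supremum of its
partial sums is square integrable \cite{Kahane}. Summation by parts shows that
$\vec r$ is an average of these partial sums, so $\vec r\to\vec r_\infty$
uniformly, with the same domination. Also
$\E|\vec r_\infty(\tau+2\pi x)-\vec r_\infty(\tau)|^2=6\pi^2\sigma^2x(1-x)$.
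Now divide by the length $2\pi\mu\sqrt N(1+o(1))$ of $\vec r$. On the loop of
unit length, the mean squared distance between points at contour separation
$x$ is then
\be
\langle R^2(x)\rangle\sim\frac{3\pi}{16\|\psi\|_2^2N}\,x(1-x).
\ee
For $\psi=e^{-\omega}$ this equals $2l\,x(1-x)$ with
$l=3\pi/(16n_0)\simeq0.589/n_0$. The fitted values were $0.57/n_0$ to
$0.58/n_0$ \cite{RRG,RR}. The loop thus has asymptotically $8n_0/3\pi$ Kuhn
segments, and (\ref{eq:main}) is an exponential law in this number.

The upper bound is proved in three steps. We find many small knots that are
not threaded by nearby parts of the chain. We then show that a surface of low
genus forces distant parts of the chain to thread them in an almost planar
pattern. Finally, we show that every such pattern is very unlikely.

Our small knots are knotted tubes, as in Kendall's work on Brownian motion
\cite{Kendall}. Fix five cubes in the unit ball, centered on the $z$ axis,
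with horizontal top faces and disjoint ranges of height. Let
$\beta:[-1,1]\to\mathbb R^3$, with $\beta(0)=0$, be a smooth embedded arc that
runs up the $z$ axis from $z=-4$ to $z=4$, except that it is tied in a trefoil
inside each cube. Removing a thin open tube around $\beta$ from the $j$th cube
leaves a cube with a knotted hole, $H_j$. Choose $\eta\in(0,1)$ so that $\beta$
is farther than $\eta$ from each $H_j$, and the gaps between the cubes exceed
$2\eta$.

Let $\lambda\ge1$ and $M\ge\lambda^2$ be constants, to be chosen in this order.
Put $k=\lfloor N/M\rfloor$ and $h=2\pi N/k$, so that $2\pi M\le h\le4\pi M$.
Call the $k$ times $0,h,2h,\dots$ \emph{marks}. A mark $s$ is \emph{good} if
\begin{align}
|X(s+t)-X(s)-\lambda\beta(t/\lambda^2)|&<\eta\lambda,
 &&|t|\le\lambda^2,\label{eq:good1}\\
|X(s+t)-X(s)|&>\lambda,
 &&\lambda^2\le|t|\le h.\label{eq:good2}
\end{align}
The \emph{cubes at $s$} are the five cubes, scaled by $\lambda$ and translated
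by $X(s)$.

Suppose that a tame simple closed curve contains the arc in (\ref{eq:good1}),
and that the rest of it misses one of the cubes at $s$. Then this curve is
knotted. Indeed, it lies in the complement in $S^3$ of the corresponding copy
of $H_j$, which is a solid torus with a trefoil as its core. The linear homotopy
from the arc to the copy of $\beta$ shows that its winding number in this torus
is $\pm1$. It is therefore a satellite of the trefoil, and such a knot is
nontrivial \cite{Schubert}.

\medskip\noindent\textbf{Lemma 1.} \emph{There are $\lambda$ and $p>0$ such
that, for every fixed $M\ge\lambda^2$ and all large $N$, at least $pk$ marks are
good outside an event of probability $2e^{-c_MN}$, where $c_M>0$.}
\smallskip

It is essential that $p$ does not depend on $M$. To prove the lemma, observe
that along any sequence $s=s(N)$ the process $X(s+t)-X(s)$ converges in law, on
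bounded intervals, to
\[
Y(t)=\sigma\int_0^\infty\frac{\psi(\omega)}{\omega}
\left[(\cos\omega t-1)\,dW_1+\sin\omega t\,dW_2\right],
\]
where $W_1(\omega),W_2(\omega)$ are independent standard Brownian motions in
$\mathbb R^3$. The covariances are Riemann sums independent of $s$, Lindeberg's
condition holds because each coefficient enters with weight at most
$|t|/\sqrt N$, and tightness follows from $\E|X'(t)|^2=O(1)$.

The same integral with $\psi=1$ is a two-sided Brownian motion $B(t)$. We have
$Y(t)-B(t)=Z(t)-Z(0)$, where $Z$ is a stationary Gaussian process with
integrable spectral density $\sigma^2(1-\psi)^2/\omega^2$. Its paths are
continuous, because those of $Y$ and $B$ are. Its suprema over unit intervals
are identically distributed and have Gaussian tails. By the Borel--Cantelli
lemma there is a finite random variable $\Xi$ such that
\be
|Y(t)-B(t)|\le\Xi\,(1+|t|)^{1/4}\quad\text{for all }t.
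\label{eq:coupling}
\ee
With some probability $p_0>0$ we have both $|B(t)-\beta(t)|<\eta/2$ for
$|t|\le1$ and $|B(t)|>2|t|^{1/4}$ for $|t|\ge1$. To see this, recall that
$|B(t)|/|t|^{1/4}\to\infty$ almost surely \cite{DE}. The second condition thus
holds for $|t|\ge t_0$ with positive probability if $t_0$ is large. Given that
part of the path, the remainder consists of two Brownian bridges, which have
full support.

Apply this to $\lambda^{-1}B(\lambda^2t)$, which has the law of $B$. After the
same rescaling, the error in (\ref{eq:coupling}) is at most
$\Xi\lambda^{-1/2}(1+|t|)^{1/4}$. Choose $\lambda$ so that
$\Prob(\Xi\lambda^{-1/2}>\eta/4)\le p_0/2$, and set $p=p_0/8$. With probability
at least $4p$, the path $Y$ then satisfies (\ref{eq:good1}), and satisfies
(\ref{eq:good2}) for all $|t|\ge\lambda^2$.

For fixed $M$, these conditions on $|t|\le4\pi M$ define an open set of paths
in the uniform norm. Choose a Lipschitz function $\varphi$, lying between zero
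and the indicator of this set, with $\E\varphi(Y)\ge3p$. The sum of
$\varphi(X(s+\cdot)-X(s))$ over the marks is at most the number of good marks,
and its mean is at least $2pk$ for large $N$. The time intervals involved have
bounded overlap, so the sum changes by at most an $M$-dependent constant times
$\|\Delta X'\|_1$. Its Lipschitz constant in $\xi$ is therefore $O(\sqrt N)$,
and (\ref{eq:conc}) proves the lemma. \hfill$\square$

\medskip
The second step is deterministic. It uses the classical technique of slicing a
surface by a height function. The point is that a piece of an embedded disc
has an unknotted boundary, however densely the rest of the chain surrounds it.

\medskip\noindent\textbf{Lemma 2.} \emph{Suppose that $q\ge17$ marks are good,
and that $X$ bounds a Seifert surface $S$ of genus $g\le q/600$. Then for some
$m\ge q/300$ there are distinct marks $s_1,\dots,s_m$ and times
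$u_1,\dots,u_m$ such that}
\begin{align}
|X(s_i)-X(u_i)|&\le\lambda\quad\text{for all }i,\label{eq:contact}\\
|u_i-s_j|&\ge h\quad\text{for all }i,j,\label{eq:apart}
\end{align}
\emph{and the pairs $X(s_i),X(u_i)$ are joined by disjoint arcs in $S$.}
\smallskip

Choose a generic smooth function $f$ on $S$ with $|f-z|<\eta\lambda$. Both $f$
and $f|_{\partial S}$ are then Morse, and $f$ has no critical point on
$\partial S$. The critical values of both kinds and the values at the marks are
all distinct. Slice $S$ at regular levels that separate these special values
from one another. Each resulting component contains at most one mark and at
most one critical point. It is a product, or differs from a product by a single
handle or half-handle, so it borders at most two level curves below and two
above. The adjacency graph of the components is thus connected and has degrees
at most four.

Take a spanning tree of this graph and root it at a leaf. Repeatedly detach a
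minimal subtree of descendants that contains at least $17$ good marks. Since a
vertex has at most three children, this subtree contains at most $49$ good
marks. When at most $16$ remain, join the remainder to the last subtree
detached. Gluing together the components in each subtree divides $S$ into
$n_{\rm p}\ge q/65$ connected \emph{parts}, each with at least $17$ good marks.
In particular, $g\le n_{\rm p}/8$.

Different parts meet along level circles and along level arcs. Call these arcs
\emph{cuts}, and let $n_{\rm c}$ be their number. The connected curve
$\partial S$ visits all parts and changes part only at an endpoint of a cut, so
$n_{\rm c}\ge n_{\rm p}-1$. Additivity of the Euler characteristic gives
\be
\sum_{\text{parts }F}\bigl(1-\chi(F)\bigr)=2g+n_{\rm p}-1-n_{\rm c}.
\ee
Each term on the left is nonnegative and vanishes only for a disc. Hence at
most $2g\le n_{\rm p}/4$ parts are not discs. Also
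$2n_{\rm c}\le2n_{\rm p}+4g\le5n_{\rm p}/2$, so at most half of the parts border
five or more cuts. At least $n_{\rm p}/4\ge q/300$ parts are therefore discs
bordering at most four cuts.

Let $F$ be such a disc. Its boundary is an unknot made of cuts and arcs of $X$.
Its cuts have at most eight endpoints, and each endpoint lies in at most two of
the intervals $(s-h,s+h)$ around the marks. For one of the good marks $s$ of
$F$, this interval thus contains no endpoint and lies entirely in $\partial F$.

Each cut lies in a horizontal slab of thickness $2\eta\lambda$, so it meets at
most one of the five cubes at $s$. Some cube is missed by all the cuts of $F$.
Since $\partial F$ is unknotted, it must meet that cube at a point $X(u)$ with
$|u-s|>\lambda^2$. This gives (\ref{eq:contact}), and then (\ref{eq:good2})
gives $|u-s|>h$. The point $X(u)$ is not on a cut, so it belongs to no other
part. In particular, $u$ is outside the intervals chosen for the other discs,
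which gives (\ref{eq:apart}). Joining $X(s)$ to $X(u)$ through the interior of
each disc completes the proof. \hfill$\square$

\medskip
The third step estimates the probability of a prescribed set of contacts. Split
$X=X_<+X_>$ into the modes with $n<k$ and those with $n\ge k$. Only the low
modes will be used.

\medskip\noindent\textbf{Lemma 3.} \emph{Assume that $\psi(1/M)\ge1/2$. Fix
distinct marks $s_1,\dots,s_m$ and times $u_1,\dots,u_m$ satisfying
(\ref{eq:apart}). Conditionally on $X_>$, the probability that
$|X(s_i)-X(u_i)|\le\rho$ for all $i$ is at most
$3^{6k}(5\rho/\sqrt M)^{3m}$.}
\smallskip

The uniform density on $[-1,1]$ is at most three times the standard Gaussian
density. At the price of the factor $3^{6k}$, we may therefore take the low
coefficients to be Gaussian. Consider one Cartesian component $x(t)$. The
vector with entries $x(s_i)-x(u_i)$ is a constant vector plus a matrix
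$\mathsf A$ applied to the low coefficients of $x$. We bound
$\det\mathsf A\mathsf A^T$ from below with the Fej\'er kernel
\[
\phi(t)=\left[\frac{\sin(kt/2N)}{k\sin(t/2N)}\right]^2
=\frac1k+\frac2k\sum_{n=1}^{k-1}\Bigl(1-\frac nk\Bigr)\cos\frac{nt}{N}.
\]
It equals one at $t=0$, vanishes at the other marks, and obeys
$0\le\phi(t)\le(h/2t)^2$ for $|t|\le\pi N$.

Let the $j$th column of a matrix $\mathsf B$ consist of the coefficients that
produce $x(t)=\phi(t-s_j)-1/k$. Its $n$th mode has amplitude
$2(n/k)(1-n/k)/[\sqrt N\psi(n/N)]\le N^{-1/2}$, so the column has norm at most
$M^{-1/2}$. Moreover,
\[
(\mathsf{AB})_{ij}=\delta_{ij}-\phi(u_i-s_j).
\]
By (\ref{eq:apart}), the distances from $u_i$ to the selected marks on either
side are at least $h,2h,\dots$. Hence
$\sum_j\phi(u_i-s_j)\le\pi^2/12<5/6$, and every eigenvalue of $\mathsf{AB}$ has
modulus at least $1/6$. This holds even if many of the $u_i$ coincide. The
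Cauchy--Binet formula and the Cauchy--Schwarz and Hadamard inequalities give
\[
6^{-m}\le|\det\mathsf{AB}|\le(\det\mathsf A\mathsf A^T)^{1/2}M^{-m/2}.
\]
Our Gaussian vector thus has density at most $(6/\sqrt{2\pi M})^m$. Integrating
over a cube of side $2\rho$, and multiplying over the three independent
components, proves the lemma. \hfill$\square$

\medskip
We can now prove (\ref{eq:genus}). Suppose that $\|X'\|_2\le C_0\sqrt N$, that
at least $pk$ marks are good, and that the genus is at most $k/\log N$. For
large $N$, Lemma 2 supplies $m=\lceil pk/300\rceil$ contacts. We replace their
times by points of a finite grid and count the possibilities. The constants
$C_1,\dots,C_4$ below do not depend on $M$.

By orthogonality, both $X_<'$ and $X_>'$ have $L^2$ norm at most $C_0\sqrt N$.
Condition on $X_>$, and choose $O(N)$ times, depending only on $X_>$, that
divide it into arcs of length at most one. For the $b$th interval between
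marks, let $w_b=1+\lfloor\max|X_<'|\rfloor$, with the maximum taken over that
interval. Since $\|X_<''\|_2\le(k/N)\|X_<'\|_2$, we have
\[
\sum_bw_b\le k+h^{-1}\|X_<'\|_1+\|X_<''\|_1\le C_1k.
\]
There are at most $2^{C_1k}$ such sequences of positive integers. For each
sequence, divide the $b$th interval into $\lceil hw_b\rceil$ equal pieces.
Together with the times already chosen, this gives a grid that contains the
marks and has at most $C_2Mk$ points.

Round each $u_i$ down to the grid. This moves $X(u_i)$ by at most $2$, and
preserves (\ref{eq:apart}) and the weak ordering of the times. The rounded
pairs are determined by three pieces of data: the set of selected marks, the
multiset of rounded times, and the pairing of the $2m$ times listed in order.
There are at most $2^k$ choices for the first, and at most
$\binom{\lceil C_2Mk\rceil+m}{m}\le(C_3M)^m$ for the second.

By Lemma 2, the pairing is a chord diagram of genus at most $k/\log N$. The
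number $\varepsilon_g(m)$ of diagrams of genus $g$ on $2m$ ordered points obeys
the Harer--Zagier recursion \cite{HZ}
\begin{multline*}
(m+1)\varepsilon_g(m)=(4m-2)\varepsilon_g(m-1)\\
+(m-1)(2m-1)(2m-3)\varepsilon_{g-1}(m-2).
\end{multline*}
Thus $\varepsilon_g(m)\le4\varepsilon_g(m-1)+4m^2\varepsilon_{g-1}(m-2)$, and
induction gives $\varepsilon_g(m)\le4^mm^{3g}$ for $m\ge1$. Since
$m\le k\le N$, at most $(k+1)4^ke^{3k}$ pairings occur.

Apply Lemma 3, with $\rho=\lambda+2$, to each choice of $(w_b)$ and of these
data that satisfies (\ref{eq:apart}). Each contact has $O(M)$ possible
positions and costs a factor $O(M^{-3/2})$. The total probability is at most
\be
C_4^{\,k}M^{-m/2}\le\left(C_4M^{-p/600}\right)^k.
\ee
We now fix $M$ so large that this is at most $e^{-k}$. Adding the two excluded
events, we obtain
\[
\Prob(\text{genus}\le k/\log N)\le e^{-k}+2e^{-N}+2e^{-c_MN}.
\]
This proves (\ref{eq:genus}), and with it the upper bound in (\ref{eq:main}).

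It remains to prove the lower bound. With bounded coefficients, the first mode
cannot be made large enough to dominate the rest. Instead we need a thick knot
of length proportional to $N$ whose tangent has a flat spectrum. Dragon curves
provide one. Their self-avoidance is due to Davis and Knuth \cite{DK}, and
their relation to Rudin--Shapiro sequences to Mend\`es France and Tenenbaum
\cite{MFT}. We include a derivation of the closed version that we need.

Consider a closed path in $\mathbb Z^2\subset\mathbb C$ that repeats no edge,
with steps $v_0,\dots,v_{L-1}$ that are real for even index and imaginary for
odd index. Start from the unit square $1,i,-1,-i$. Replace each horizontal edge
by two half-diagonals through the center of the square on its left. Replace
each vertical edge in the same way, using the square on its right.

Since the path turns at every vertex, all squares on its left have one
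checkerboard color, and all squares on its right have the other. The color of a
square thus tells whether its half-diagonals can come from horizontal or from
vertical edges. Each half-diagonal therefore determines the edge it replaces,
and the new path repeats no edge. After rotation and rescaling, the rule is
$v\mapsto(v,-iv)$ for even steps and $v\mapsto(-iv,v)$ for odd steps, so the
construction can be iterated.

Let $U(\zeta)$ and $V(\zeta)$ be the even and odd parts of $\sum_jv_j\zeta^j$.
The rule replaces them by
\[
U(\zeta^2)-iV(\zeta^2),\qquad\zeta\left[V(\zeta^2)-iU(\zeta^2)\right].
\]
This doubles both $L$ and the maximum of $|U|^2+|V|^2$ on $|\zeta|=1$. Hence
$|U|^2+|V|^2\le2L$ and $|U+V|\le2\sqrt L$ there.

The midpoints of the edges are distinct. Joining consecutive midpoints gives a
self-avoiding polygon on a square lattice, with steps $(v_j+v_{j+1})/2$. Rotate
and rescale it into $\mathbb Z^2$. Then replace its first step by a fixed
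lattice arc that runs above the plane and is tied in the knot $K$. We obtain
self-avoiding polygons $\Gamma$ of type $K$ in $\mathbb Z^3$ whose lengths,
again denoted by $L$, are powers of two plus a constant. For large $L$, each
component of their step polynomial is bounded on $|\zeta|=1$ by
$2\sqrt{2L}+O_K(1)\le3\sqrt L$. Parametrize $\Gamma$ by arclength. Integration
by parts shows that its $n$th sine and cosine coefficients have components at
most $\sqrt L/n$ in modulus.

Round the corners by convolving $\Gamma$ with a fixed smooth even probability
density supported in $[-\frac1{20},\frac1{20}]$, and call the result $\gamma$.
Every $C^1$ loop $\tilde\gamma$ with
\be
|\tilde\gamma-\gamma|\le\tfrac1{10},\qquad
|\tilde\gamma'-\gamma'|\le\tfrac1{10}
\label{eq:thick}
\ee
has type $K$. Indeed, points of $\Gamma$ at contour separation at least $1/2$
are at distance at least $1/\sqrt8>0.3$, whereas
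$|\tilde\gamma-\Gamma|\le0.15$. On an interval of length $1/2$, the vector
$\gamma'$ is a convex combination of two consecutive steps $e,e'$, so
$\tilde\gamma'\cdot(e+e')>0$ there. Thus $\tilde\gamma$ is regular and embedded,
as is every loop in the linear homotopy from $\gamma$ to $\tilde\gamma$.

Multiply the $n$th mode of $\gamma$ by $\theta(n/JL)$, where $\theta$ is a
smooth even function supported in $[-1,1]$, with $0\le\theta\le\theta(0)=1$.
This is convolution with a kernel of unit integral and first absolute moment
$O(1/J)$. Since $\gamma'$ and $\gamma''$ have absolute bounds, there is an
absolute constant $J\ge1$ for which the resulting trigonometric polynomial
$\gamma_J$ satisfies (\ref{eq:thick}) with $1/20$ in place of $1/10$.

Fix $\kappa\in(0,1/16]$ with $\psi(\kappa)\ge1/2$, and choose $L$ with
$\kappa N/3\le JL\le\kappa N$. Up to a translation, $\gamma_J(Lt/2\pi N)$ is
the curve $X$ for a coefficient sequence $\xi^*$. This sequence vanishes for
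$n>\kappa N$, and its entries have modulus at most $2\sqrt{L/N}\le1/2$. Let $D$
be the curve with coefficients $\xi-\xi^*$. By (\ref{eq:thick}), there is a
$\delta>0$, independent of $K$ and $N$, such that $X$ has type $K$ whenever
\be
|D(t)-D(0)|\le\delta,\qquad|D'(t)|\le\delta\quad\text{for all }t.
\label{eq:tube}
\ee

The entries of $\xi-\xi^*$ with $n\le\kappa N$ have densities at least $1/5$ on
$[-\frac12,\frac12]$. At the price of a factor $5^{-6\kappa N}$, we may take
them to be uniform on this interval. All coefficients of $D$ now have even
log-concave densities, and moduli stochastically smaller than that of a
standard Gaussian.

The event (\ref{eq:tube}) is convex and symmetric. By Pr\'ekopa's theorem, its
conditional probability given one coefficient is an even log-concave function,
and so is nonincreasing in the modulus of that coefficient. Replacing the
coefficients one at a time by standard Gaussians therefore cannot increase its
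probability. This is Kanter's comparison, used similarly by Vaaler
\cite{Kanter}. We apply it to truncated series. The estimate below is uniform
in the truncation, and passes to the limit because (\ref{eq:tube}) is closed.

For Gaussian coefficients we use a standard chaining bound. Both $\psi(\omega)$
and $\omega\psi(\omega)$ are bounded, so each of the six components $y$ of
$(D,D')$ satisfies $\E|y(t)-y(t')|^2=O(|t-t'|)$. Divide the circle into
intervals of length $d=2\pi N2^{-j}$, for every $j\ge0$. Require the increment
of each component over each interval to have modulus at most
$\epsilon\min(d,1/d)^{1/4}$. Summing over scales gives
$|y(t)-y(0)|=O(\epsilon)$. Each component of $D'$ vanishes somewhere, so these
requirements imply (\ref{eq:tube}) for a small fixed $\epsilon$.

By \v Sid\'ak's inequality \cite{Sidak}, the probability that all the
requirements hold is at least the product of their probabilities. The negative
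logarithm of one factor is $O(\log2d)$ for $d\ge1$ and $O(d^2)$ for $d<1$.
There are $12\pi N/d$ factors at scale $d$, so these logarithms sum to $O(N)$.
Thus $P_K(N)\ge e^{-CN}$ with $C$ independent of $K$, and the theorem is
proved. \hfill$\square$

\medskip
To summarize, the decay observed in \cite{RRG} is exactly of exponential order
in the cutoff frequency, and hence in the number of Kuhn segments. The same
two constants bound the decay rate for every knot type. The upper bound
includes collapsed conformations, because a spanning surface of low genus
requires an extensive number of contacts while allowing only exponentially
many ways of pairing them. We have not shown that $-n_0^{-1}\log P_K$
converges, and our constants are far too crude to account for the measured
value $242$. That number, and the possible removal of the logarithm in
(\ref{eq:genus}), remain open.

\end{document}
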